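# The left maps of a cofibrantly generated algebraic weak factorisation system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the left maps of a cofibrantly generated algebraic weak factorisation system. When cell attachments are regular monomorphisms, they are exactly the cell complexes, with no retracts. This covers all cellular model categories, algebras over any dg operad, and the uniform fibrations of cubical type theory. For an arbitrary small double category of generators over a locally presentable category, we characterise the left maps as the free saturation of the generators. Finally, we answer a question of Garner by showing that the adjunction $\mathrm{LLP}\dashv\mathrm{RLP}$ is not idempotent, even on sets.

## 1. Introduction

Quillen's small object argument describes the left class of a cofibrantly generated weak factorisation system in two ways. It consists of the retracts of relative cell complexes, and it is the smallest saturated class containing the generators.

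An algebraic weak factorisation system (awfs) $(L,R)$ can be generated by a set or category [G1], or by a double category [BG]. Its right maps are explicit: they carry chosen lifts against the generators $J$. Its left maps are the $L$-coalgebras, which form the double category $\mathbb L=\mathrm{LLP}(\mathrm{RLP}(J))$. Bourke [Bo, Examples 6] observes that $\mathbb L$ is rarely understood and asks for a description in terms of $J$. He also records Garner's question whether $\mathrm{LLP}\dashv\mathrm{RLP}$ is idempotent [Bo, Remark 10].

### Previous results

- Garner [G2] identified the algebraically cofibrant strict $\omega$-categories with computads.
- Athorne [A1] proved Garner's conjecture that the left maps generated by the inclusions $S^{n-1}\to D^n$ of spaces are the relative cell complexes. His proof uses that morphisms of cell complexes are pullback squares, which already fails for chain complexes. His thesis [A2] extends the result to categories with a special kind of nerve functor, and to generators compatible with it.
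- Bourke and Garner [BG, §6] give $\mathbb L$ a universal property among double categories already known to be the left maps of an awfs.
- Cavallo and Sattler [CS] prove saturation principles for categories of generators. These extend structure from the generators to the coalgebras of the *copointed endofunctor* $L$. They do not classify the comonad coalgebras or treat double categories of generators.

### New results

Let $\mathcal C$ be locally small and cocomplete. Let $J$ be a small category over $\mathcal C^{\mathbf 2}$, with generators written $j:\partial j\to Dj$. Extend $\partial$ and $D$ to cocontinuous functors from presheaves on $J$ to $\mathcal C$. An inclusion of presheaves $S\subseteq T$ has a *corner map*
$$\partial T\sqcup_{\partial S}DS\longrightarrow DT .$$
Let $\mathcal M$ be the class of transfinite composites of pushouts of corner maps. If $J$ is a set, $\mathcal M$ is the usual class of relative cell complexes. Consider two hypotheses.

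- **(H1)** Every map in $\mathcal M$ is a regular monomorphism.
- **(H2)** For some infinite regular cardinal $\kappa$, each $\mathcal C(\partial j,-)$ preserves colimits of continuous $\kappa$-chains of maps in $\mathcal M$.

A *cell complex* is a map $A\to B$ with a presheaf of cells $Dj\to B$ from which $B$ can be built by pushouts of corner maps (Definition 3.1). The order of attachment is not part of the structure. A *cell structure* on $A\to B$ is a subpresheaf of $\mathcal C(D-,B)$ that makes it a cell complex.

**Theorem A.** *Assume (H1) and (H2). Then $J$ generates an awfs, and the following hold.*

1. *The $L$-coalgebra structures on a map correspond bijectively to its cell structures that are maximal under inclusion. A square is a coalgebra morphism if and only if it sends cells to cells.*
2. *If $J$ is a set, a map admits a coalgebra structure if and only if it is a relative $J$-cell complex. If also no pushout of a generator is invertible, the category of cell complexes is equivalent to the category of coalgebras.*

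Section 4 verifies the hypotheses in the cases named in the abstract.

Call a concrete double category $\mathbb A$ over $\mathcal C$ *cellular* if

- for each vertical arrow $a:X\to Z$, the square $(1,a):1_X\to a$ belongs to $\mathbb A$, and
- the forgetful functor $U$ from vertical arrows to $\mathcal C^{\mathbf 2}$ creates small colimits.

Call it *saturated* if $U$ also creates equalisers of $U$-split pairs. Creation is strict: a colimit or limit cone has a unique lift, which is again a colimit or limit. These are closure conditions only. No adjoint, factorisation or accessibility is assumed.

**Theorem B.**

1. *Let $\mathbb J$ be a small double category over $\mathbb S\mathrm q(\mathcal C)$ whose objects are sent to presentable objects, as is automatic when $\mathcal C$ is locally presentable. Then $\mathbb L$ is saturated, and every double functor over $\mathcal C$ from $\mathbb J$ to a saturated $\mathbb A$ extends uniquely to $\mathbb L$. Every left map is a $U$-split equaliser of two morphisms between left maps built from generators and identities by colimits and composition.*
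2. *Under the hypotheses of Theorem A, equalisers are unnecessary: every functor over $\mathcal C^{\mathbf 2}$ from $J$ to the vertical arrows of a cellular $\mathbb A$ extends uniquely to a double functor $\mathbb L\to\mathbb A$ over $\mathcal C$.*

Section 6 shows that "regular" cannot be dropped from (H1), and that equalisers cannot be dropped from Theorem B(1). Theorem B does not replace the results of [CS], which require fewer colimits and allow non-concrete targets.

**Theorem C.** *The adjunction $\mathrm{LLP}\dashv\mathrm{RLP}$ is not idempotent on $\mathbf{Set}$, nor on the category of finite sets.*

The main step for Theorem A is Proposition 3.4. It adapts the use of effective monomorphisms to intersect subcomplexes in [H, §12.2]. Barr's work on the comonadicity of free algebra functors [Ba] is a precursor.

## 2. Preliminaries

A *concrete double category* $\mathbb A$ over $\mathcal C$ has the objects and morphisms of $\mathcal C$ as its objects and horizontal arrows, and its functor $U$ to $\mathcal C^{\mathbf 2}$ is faithful. We call its vertical arrows *$\mathbb A$-maps* and its squares *morphisms*. Vertical composition is written $b\cdot a$. A square is written $(u,v)$, with $u$ on top.

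**Right maps.** Let $J$ be a category over $\mathcal C^{\mathbf 2}$ or a double category over $\mathbb S\mathrm q(\mathcal C)$. The first case is a special case of the second [BBS, §2.1]. A *right map* is a map $g:X\to Y$ together with, for each generator $j$, a set of *chosen* maps $Dj\to X$, subject to the following.

- **(R1)** Each square $j\to g$ has exactly one chosen filler.
- **(R2)** If $x$ is chosen for $j$ and $\rho:i\to j$ is a morphism of generators, then $x\circ D\rho$ is chosen for $i$.
- **(R3)** (For double categories.) If $x$ is chosen for $k$ and $xk$ is chosen for $j$, then $x$ is chosen for $k\cdot j$.

This restates the definition of $\mathrm{RLP}(J)$. Morphisms of right maps are the squares whose top preserves chosen maps. A map $x$ is chosen for a composite $h\cdot g$ exactly when $x$ is chosen for $g$ and $gx$ is chosen for $h$.

**Left maps.** A *left map* is a map $f$ with a *canonical filler* $\Phi_g(u,v)$ for each square from $f$ to each right map $g$. These fillers must be natural in $g$ and satisfy
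$$\Phi_{h\cdot g}(u,v)=\Phi_g(u,\Phi_h(gu,v)).$$
A square $(h,k):f\to f'$ is a morphism of left maps if $dk$ is canonical whenever $d$ is. The canonical fillers of $f'\cdot f$ are obtained by lifting first along $f$ and then along $f'$. This defines $\mathbb L$. Each generator is a left map, with the chosen maps as its canonical fillers.

**Definition 2.1.** A *cell* of a left map $f:A\to B$ is a map $x:Dj\to B$ such that $dx$ is chosen for every canonical filler $d$ of $f$.

The cells form a subpresheaf $C(f)\subseteq\mathcal C(D-,B)$. Morphisms of left maps preserve cells, and
$$f'C(f)\cup C(f')\subseteq C(f'\cdot f).\tag{2.1}$$

We use one published result.

**Fact 2.2** ([Bo, Proposition 13], [BG, Proposition 20]). *If free right maps exist, there is an awfs $(L,R)$ whose double categories of algebras and coalgebras are $\mathrm{RLP}(J)$ and $\mathbb L$, compatibly with the lifting operations.*

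Write the factorisation of $f$ as $A\xrightarrow{Lf}Ef\xrightarrow{Rf}B$. Then $(Lf,1):f\to Rf$ is the free right map. We write $(\bar u,v):Rf\to g$ for the extension of a square $(u,v):f\to g$ to a morphism of right maps. The coalgebra structure $\sigma_f:B\to Ef$ of a left map is its canonical filler of $(Lf,1)$. For the cofree coalgebra $Lf$ this is the comultiplication $\Delta_f$. We need three standard consequences.

**(F1)** The canonical filler of $(u,v):f\to g$ is $\bar u\sigma_f$, by naturality.

**(F2)** For a left map $f$, the morphism of left maps $(1,\sigma_f):f\to Lf$ is a $U$-split equaliser of
$$(1,\Delta_f),\ (1,E(1,\sigma_f)):Lf\rightrightarrows LLf.$$
The maps $\Delta_f$ and $E(1,\sigma_f)$ have the common retraction $E(1,Rf)$.

**(F3)** The maps $E(h,k)$ and $\Delta_f$ preserve chosen maps. Hence, by (F1), the chosen maps of $Rf$ are cells of $Lf$.

To check (F3) for $\Delta_f$, note that the canonical filler of $(u,v\circ Rf):Lf\to g$ is $\bar u\,E(1,Rf)\Delta_f=\bar u$. Apply this to $(LLf,1):f\to Rf\cdot RLf$. Computing the filler in two steps gives first $1_{Ef}$ and then $\Delta_f$. So $(\Delta_f,1):Rf\to Rf\cdot RLf$ is a morphism of right maps.

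## 3. Left maps are cell complexes

In this section $J$ is a small category satisfying (H1) and (H2).

### Cell complexes

A *marked object* $K=(X,S)$ consists of an object $|K|=X$ of $\mathcal C$, a presheaf $S$ on $J$, and a map $\chi:DS\to X$. Thus each *cell* $s\in S(j)$ has a *characteristic map* $\chi_s:Dj\to X$, naturally in $j$. Morphisms are pairs of maps commuting with $\chi$. Colimits are computed componentwise.

Suppose given $S\subseteq T$ and $u:\partial T\to X$ with $u_s=\chi_sj$ for $s\in S$. Let $X[T]$ be the pushout of the corner map along $[u,\chi]$. We call $(X,S)\to(X[T],T)$ an *attachment*. It has the following universal property.

**(U)** An extension of $k:X\to Z$ to $X[T]$ is a natural family $(k_t:Dj\to Z)_{t\in T(j)}$ such that $k_tj=ku_t$, and $k_s=k\chi_s$ for $s\in S$.

**Definition 3.1.** A *filtered complex* on $A$ is a continuous chain of attachments $(K_\alpha)_{\alpha\le\lambda}$ with $K_0=(A,\emptyset)$. A *cell complex* $(f,S)$ is a morphism $(A,\emptyset)\to(B,S)$, with underlying map $f$, that is the composite of some filtered complex. A morphism of cell complexes is a commutative square of marked objects.

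By (H1), all transition maps of a filtered complex are monic. A *filtered morphism* between filtered complexes on $A$ of the same length is a map of chains that is the identity at stage $0$. By (U), it is determined by its effect on cells.

Let $Z\to K$ be a filtered morphism, with cell presheaves $T_\alpha$ and $S_\alpha$. Call it a *strict embedding* if it is injective on cells and $T_\alpha=T_{\alpha+1}\cap S_\alpha$ for all $\alpha<\lambda$.

**Lemma 3.2.** *Attachments are stable under pushout. If $S\subseteq T\subseteq T'$, then the comparison $(X[T],T)\to(X[T'],T')$ between an attachment and its restriction to $T$ is an attachment.*

*Proof.* For a pushout along $(X,S)\to(X',S')$, the map $S'\to S'\sqcup_ST$ is monic. The attaching maps combine to a map $\partial(S'\sqcup_ST)\to X'$. The resulting attachment has the same universal property as the pushout, by (U). The second statement also follows by comparing the properties (U). ∎

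**Lemma 3.3.** *If $Z\to K$ is a strict embedding of length $\lambda$, then $|Z_\lambda|\to|K_\lambda|$ lies in $\mathcal M$, and $(K_\alpha\sqcup_{Z_\alpha}K_\alpha)_{\alpha\le\lambda}$ is a filtered complex.*

*Proof.* Since $|K_\alpha|\to|K_{\alpha+1}|$ is monic, the embedding commutes with attaching maps. By strictness, $K_\alpha\sqcup_{Z_\alpha}Z_{\alpha+1}$ is obtained from $K_\alpha$ by attaching the subpresheaf $S_\alpha\cup T_{\alpha+1}$ of $S_{\alpha+1}$. Lemma 3.2 shows that
$$K_\alpha\sqcup_{Z_\alpha}Z_{\alpha+1}\to K_{\alpha+1}$$
is an attachment. The steps of the continuous chain $K_\alpha\sqcup_{Z_\alpha}Z_\lambda$ are pushouts of these maps. That chain runs from $Z_\lambda$ to $K_\lambda$, which proves the first claim.

Strictness also makes
$$S_\alpha\sqcup_{T_\alpha}S_\alpha\to S_{\alpha+1}\sqcup_{T_{\alpha+1}}S_{\alpha+1}$$
injective. Pushouts commute with pushouts and are preserved by $\partial$ and $D$. So gluing two copies of the square defining $K_{\alpha+1}$ along the square defining $Z_{\alpha+1}$ exhibits the required attachment. ∎

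**Proposition 3.4.** *Let $m_0,m_1:K\to K'$ and $r:K'\to K$ be filtered morphisms with $rm_0=rm_1=1$. Then the equalisers $Z_\alpha$ of $m_0,m_1:K_\alpha\rightrightarrows K'_\alpha$ exist, are computed componentwise, and form a filtered complex.*

*Proof.* Let $S_\alpha$ and $S'_\alpha$ be the cell presheaves, and put $T_\alpha=\{s\in S_\alpha:m_0s=m_1s\}$. We construct inductively a filtered complex $Z$ with cells $T_\alpha$, and a filtered morphism $Z\to K$ that is the inclusion on cells.

Suppose these are defined through stage $\alpha$. We claim that $|Z_\alpha|$ is the equaliser of $|K_\alpha|\rightrightarrows|K'_\alpha|$. Truncate all complexes at $\alpha$. The morphism $Z\to K$ is a strict embedding, so $H=K\sqcup_ZK$ is a filtered complex. The maps $m_0,m_1$ agree on the cells of $Z$, and hence on $Z$. They induce $m:H\to K'$.

The morphism $m$ is also a strict embedding. Indeed:

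- each $m_i$ is injective on cells;
- if $m_0s=m_1t$, applying $r$ gives $s=t$, so this cell belongs to $Z$;
- if $m_is\in S'_\beta$, then $s=rm_is\in S_\beta$.

By Lemma 3.3 and (H1), $|Z_\alpha|\to|K_\alpha|$ is a regular monomorphism, so it is the equaliser of its cokernel pair $|K_\alpha|\rightrightarrows|H_\alpha|$. For the same reason $|H_\alpha|\to|K'_\alpha|$ is monic. This proves the claim.

Now the attaching map $\partial T_{\alpha+1}\to|K_\alpha|$ equalises $m_0$ and $m_1$, since it does so in $|K'_{\alpha+1}|$. It therefore factors through $|Z_\alpha|$. As $|Z_\alpha|\to|K_\alpha|$ is monic, the factorisation restricts on $T_\alpha$ to the boundaries of the existing cells. Attaching $T_{\alpha+1}$ gives $Z_{\alpha+1}\to K_{\alpha+1}$. At limit stages take colimits. ∎

### Lifting and free right maps

**Lemma 3.5.** *Let $(f,S)$ be a cell complex.*

1. *Each square from $f$ to a right map has a unique filler sending every $\chi_s$ to a chosen map. These fillers make $f$ a left map $f_S$.*
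2. *This is the only left map structure on $f$ for which all the $\chi_s$ are cells.*
3. *A square from $f_S$ to a left map is a morphism if and only if it sends each $\chi_s$ to a cell.*

*Proof.* Choose a filtration. Suppose the filler $d$ of a square with bottom $v$ is defined on stage $\alpha$. A cell $t$ of stage $\alpha+1$ must go to the chosen filler of $(du_t,v\chi_t)$. By (R1) and (R2) these fillers satisfy the conditions in (U), so $d$ extends uniquely. Limit stages are immediate.

Uniqueness, with the description of morphisms and composites of right maps, gives the axioms of a left map. Statements 2 and 3 also follow from uniqueness. ∎

For a map $p$, let $\mathrm{Pr}(p)$ be the presheaf of squares $j\to p$. The next lemma is the familiar form of the small object argument that attaches only missing fillers; compare [G1, A1, CS].

**Lemma 3.6.** *Let $K_0=(X,S_0)$ be a marked object and $p_0:X\to Y$ a map. Suppose that $s\mapsto(\chi_sj,p_0\chi_s)$ is an injection $S_0\to\mathrm{Pr}(p_0)$. Then there is a continuous chain of attachments $(K_\alpha)_{\alpha\le\kappa}$, with compatible maps $p_\alpha:|K_\alpha|\to Y$, such that $S_{\alpha+1}=\mathrm{Pr}(p_\alpha)$. The map $p_\kappa$ is a right map whose chosen maps correspond bijectively to the cells of $K_\kappa$.*

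*Proof.* Attach along the inclusion $S_\alpha\subseteq\mathrm{Pr}(p_\alpha)$. The tops of the squares are the attaching maps, and their bottoms define $p_{\alpha+1}$. Since transition maps are monic, $S_\alpha\to\mathrm{Pr}(p_\alpha)$ stays injective at successor and limit stages. At stage $\kappa$ it is also surjective, by (H2). So the characteristic maps satisfy (R1) and (R2). ∎

Apply this to $(A,\emptyset)$ and a map $f:A\to B$. By Lemma 3.5(1), $p_\kappa$ is the free right map on $f$. Hence Fact 2.2 applies. Moreover $Ef$, marked by its chosen maps, is the last stage of a filtered complex with this property:

$(*)$ A chosen map $x$ is a cell of stage $\alpha+1$ if and only if $xj$ factors through stage $\alpha$.

It follows that any map $Ef\to Ef'$ under $A$ that preserves chosen maps is a filtered morphism. Indeed, if it preserves stage $\alpha$, it preserves the cells of stage $\alpha+1$ by $(*)$, and then that whole stage by (U). Limit stages follow by continuity.

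**Theorem 3.7.** *For every left map $f:A\to B$, the presheaf $C(f)$ is a cell structure on $f$.*

*Proof.* By (F3) and the preceding paragraph, $\Delta_f$, $E(1,\sigma_f)$ and their common retraction $E(1,Rf)$ are filtered morphisms. Proposition 3.4 makes the equaliser of the first two a cell complex on $A$.

By (F2), its underlying object is $B$, included by $\sigma_f$. Its cells are the maps $x:Dj\to B$ for which $\sigma_fx$ is chosen. These are exactly the members of $C(f)$: the map $\sigma_f$ is a canonical filler, and by (F1) every canonical filler is $\sigma_f$ followed by a map preserving chosen maps. ∎

**Proof of Theorem A(1).** Every cell structure $S$ is contained in the cell structure $C(f_S)$. So a maximal one satisfies $S=C(f_S)$.

Conversely, let $f$ be a left map. By Lemma 3.5(2), $f=f_{C(f)}$. If $S\supseteq C(f)$ is a cell structure, the same lemma gives $f_S=f_{C(f)}=f$, and therefore $S\subseteq C(f)$. Thus $C(f)$ is maximal. The statement about squares is Lemma 3.5(3). ∎

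Maximality can be tested directly. For $S\subseteq T\subseteq\mathcal C(D-,B)$, form $B[T]$ using the attaching maps $u_t=tj$.

**Proposition 3.8.** *Let $S$ be a cell structure on $f:A\to B$. Then $T\subseteq C(f_S)$ if and only if $i:B\to B[T]$ is invertible. In particular, $S$ is maximal exactly when $i$ is non-invertible for every $T\supsetneq S$.*

*Proof.* Let $p:B[T]\to B$ be the retraction with $p\chi_t=t$. If $i$ is invertible, then $T$ is a cell structure containing $S$. Hence $f_T=f_S$ and $T\subseteq C(f_S)$.

Conversely, apply Lemma 3.6 to $(B[T],T)$ and $p$. We obtain a monomorphism $e:B[T]\to X$ and a right map $g:X\to B$ such that $ge=p$ and every $e\chi_t$ is chosen. The section $ei$ of $g$ sends $S$ to chosen maps, so it is a canonical filler of $f_S$.

If $T\subseteq C(f_S)$, then $eit$ and $e\chi_t$ are chosen fillers of the same square. Thus $it=\chi_t$ for all $t\in T$, and $ip=1$. ∎

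**Proof of Theorem A(2).** When $J$ is a set, attachments are pushouts of coproducts of generators. The first assertion follows from Lemma 3.5 and Theorem 3.7.

Assume that no pushout of a generator is invertible, and let $(f,S)$ be a cell complex. By Theorem 3.7 and Lemma 3.5(3), it suffices to show that $\chi:S\to C(f_S)$ is bijective.

Suppose $s\ne t$ in $S(j)$ have the same characteristic map, with $t$ attached no earlier than $s$. By Lemma 3.2 we can refine the filtration so that $t$ is attached alone, to a stage that already contains $s$. This attachment is a pushout of $j$. It is epic because $\chi_t=\chi_s$ factors through its domain. By (H1) it is invertible, a contradiction.

So $S\subseteq C(f_S)$. If $t\in C(f_S)\setminus S$, then Proposition 3.8 with $T=S\cup\{t\}$ again gives an invertible pushout of a generator. ∎

## 4. Where Theorem A applies

In examples 2–5 the category is locally presentable, so (H2) is automatic.

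**1. Cellular model categories.** Let $J$ be the generating cofibrations, or the generating trivial cofibrations, of a cofibrantly generated model category whose cofibrations are regular monomorphisms. Then (H1) and (H2) hold by assumption. This includes every cellular model category [H, Definition 12.1.1].

**2. Toposes and abelian categories.** Let $J$ be any set of monomorphisms in a Grothendieck topos or a Grothendieck abelian category. Monomorphisms there are regular and are stable under pushout and transfinite composition.

**3. Algebras over a dg operad.** Let $\mathcal O$ be any dg operad over a commutative ring, and let $J$ consist of the maps $\mathcal O(S^{n-1})\to\mathcal O(D^n)$. Forgetting differentials is conservative and preserves limits and colimits. It sends a relative cell complex to an inclusion $A\to A\sqcup\mathcal O(V)$, which is split by $V\mapsto0$. So a relative cell complex is the equaliser of its cokernel pair. The maps admitting a coalgebra structure are therefore exactly the semi-free extensions.

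**4. Uniform fibrations.** Let $\mathcal C$ be a presheaf category and $m:P\to Q$ a monomorphism over an object $G$. Let $J$ be the category of elements of $G$, and send each element to the pullback of $m$ along it.

Presheaves on $J$ are objects $S$ over $G$, with $\partial S=S\times_GP$ and $DS=S\times_GQ$. The corner map for $S\subseteq T$ is the inclusion
$$(T\times_GP)\cup(S\times_GQ)\subseteq T\times_GQ,$$
so (H1) holds. For a cofibration classifier $1\to\Phi$ and an interval, take $G=\Phi+\Phi$, and let $m$ be the sum of the pushout-products of $1\to\Phi$ with the two endpoints. The right maps are then the uniform fibrations used in cubical type theory [GS].

**5. Simplicially enriched generation.** Let $I$ be a set of cofibrations in a combinatorial simplicial model category whose cofibrations are regular monomorphisms. Take $J=I\times\Delta$, with generators $i\otimes\Delta^n$. Corner maps are coproducts of pushout-products of members of $I$ with monomorphisms of simplicial sets, so they are cofibrations. For such model categories, Theorem A identifies the algebraically cofibrant objects of [CR].

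## 5. The universal property

Let $\mathbb A$ be cellular. Creation of colimits has three consequences that we use freely.

- A cocone of morphisms that is a colimit in $\mathcal C^{\mathbf 2}$ is a colimit of $\mathbb A$-maps.
- Structures transport uniquely along isomorphisms of $\mathcal C^{\mathbf 2}$. In particular, if an identity square is a morphism $a\to a'$, then $a=a'$.
- Double functors over $\mathcal C$ between cellular double categories preserve colimits.

### Cells without lifting properties

For an $\mathbb A$-map $b:P\to Q$ and a map $u:P\to Z$, let $u_*b:Z\to Z\sqcup_PQ$ be the pushout of the morphisms $b\leftarrow1_P\to1_Z$. For an $\mathbb A$-map $a:X\to Z$, put
$$a[b,u]=u_*b\cdot a.$$
Pasting $1_Z\to u_*b$ with $a$ gives a morphism $\iota:a\to a[b,u]$.

Call $x:Q\to Z$ a *$b$-cell* of $a$ if the *test square*
$$(1_X,[1_Z,x]):a[b,xb]\to a$$
is a morphism.

For $\mathbb A=\mathbb L$ and $b=j$, this agrees with Definition 2.1. To see this, let $d$ be the canonical filler of a square $(u,v):a\to g$. The canonical filler of $a[j,xj]\to a\to g$ is $d$ on $Z$, and is the chosen filler of $(dxj,vx)$ on $Dj$. It equals $d\circ[1,x]$ exactly when $dx$ is chosen.

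**Lemma 5.1.**

1. *Morphisms preserve $b$-cells.*
2. *If $(h,k):b'\to b$ is a morphism and $x$ is a $b$-cell, then $xk$ is a $b'$-cell.*
3. *A square $(h,k):b\to c$ is a morphism if and only if $k$ is a $b$-cell of $c$.*
4. *If $x$ is a $b'$-cell and $xb'$ is a $b$-cell, then $x$ is a $(b'\cdot b)$-cell.*
5. *If $b=\operatorname{colim}b_i$ and each restriction of $x$ is a $b_i$-cell, then $x$ is a $b$-cell. Every map out of $Q$ is a $1_Q$-cell.*

*Proof.* (1) A morphism $(h,k):a\to c$ induces, by pasting, a morphism $a[b,u]\to c[b,ku]$. This exhibits
$$c[b,ku]=c\sqcup_a a[b,u],\tag{5.1}$$
as one checks in $\mathcal C^{\mathbf 2}$. If $x$ is a $b$-cell and $u=xb$, the test square of $kx$ restricts to a morphism on both summands. Hence it is a morphism.

(2) The test square of $xk$ is the induced morphism $a[b',xkb']\to a[b,xb]$ followed by the test square of $x$.

(3) Apply (5.1) to $1_P\to b$. It identifies the test square of $1_Q$ with the codiagonal $b\sqcup_{1_P}b\to b$. So $1_Q$ is a $b$-cell of $b$, and "only if" follows from (1).

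Conversely, $(h,k)$ factors as
$$b=b\cdot1_P\longrightarrow(kb)_*b\cdot c\longrightarrow c.$$
The first square is pasted from the morphisms $(h,ch):1_P\to c$ and $b\to(kb)_*b$. The second is the test square of $k$.

(4) Put $u=xb'b$, and let $y:Q\to Z\sqcup_PQ$ be the coprojection. The morphism $b'\cdot b\to y_*b'\cdot u_*b$ is a pushout square in $\mathcal C$. It therefore identifies $u_*(b'\cdot b)$ with $y_*b'\cdot u_*b$. The test square of $x$ becomes
$$a[b,u][b',y]\longrightarrow a[b',xb']\longrightarrow a.$$
The first square is induced, as in (1), by the test square of the $b$-cell $xb'$. The second is the test square of the $b'$-cell $x$.

(5) Let $x_i$ be the restrictions of $x$. Then $a[b,xb]$ is the colimit under $a$ of the $a[b_i,x_ib_i]$, since this holds in $\mathcal C^{\mathbf 2}$. The test squares of the $x_i$ induce that of $x$. When $b$ is an identity, the test square is inverse to $\iota$. ∎

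Now fix a functor $\Gamma$ from the generators to $\mathbb A$, as in either part of Theorem B. By a *cell* we mean a $\Gamma j$-cell for some generator $j$. A *marking* $S$ of $Z$ consists of a set of maps $Dj\to Z$ for each $j$.

Say that $S$ *generates* the $\mathbb A$-map $a:X\to Z$ if

- the members of $S$ are cells of $a$, and
- for every $\mathbb A$-map $c$, each $k:Z\to\operatorname{cod}c$ that sends $S$ to cells of $c$ is an $a$-cell of $c$.

Lemma 5.1 gives the following.

**(G)** If $S$ generates $a$, a square $a\to c$ is a morphism exactly when it sends $S$ to cells. In particular, $a$ is the only structure on its underlying map for which the members of $S$ are cells.

**Lemma 5.2.**

1. *The empty marking generates $1_X$, and $\{1_{Dj}\}$ generates $\Gamma j$.*
2. *If each $S_i$ generates $a_i$, the union of their images generates $\operatorname{colim}a_i$.*
3. *If $S$ generates $a$ and $T$ generates $b$, then $bS\cup T$ generates $b\cdot a$.*
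4. *If $S$ generates $a$, so does its closure under the rules (R2) and (R3).*

*Proof.* Statements 1 and 2 follow from Lemma 5.1(1), (3) and (5).

For 3, the members of $bS$ are cells because $(1,b):a\to b\cdot a$ is a morphism. The members of $T$ are cells because their test squares can be pasted with $a$. The second condition for generation follows from Lemma 5.1(4).

For 4, the closure adds only cells, by Lemma 5.1(2) and (4). ∎

### Proof of Theorem B(1)

Choose an infinite regular $\kappa$ such that all the objects $\partial j$ and $Dj$ are $\kappa$-presentable. We run a small object argument inside $\mathbb A$. A different explicit construction of the underlying factorisation is given in [BBS].

**Proposition 5.3.** *Free right maps exist. For each $f:X\to Y$, the map $Lf$ has an $\mathbb A$-structure $\Lambda f$ that is generated by the chosen maps of $Rf$. It is built from identities and the $\Gamma j$ by colimits and composition.*

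*Proof.* We construct a continuous chain of $\mathbb A$-maps $a_\alpha:X\to Z_\alpha$ for $\alpha\le\kappa$. Each carries a generating marking $S_\alpha$ and a map $p_\alpha:Z_\alpha\to Y$ with $p_\alpha a_\alpha=f$. Start with $1_X$ and the empty marking. A successor step has three parts. In each, $a$ and $p$ denote the current maps.

*Attach.* Let $b$ be the coproduct of one copy of $\Gamma j$ for each square $j\to p$, and let $u$ be given by the tops of these squares. Replace $a$ by $a[b,u]$. Extend $p$ using the bottoms of the squares, and mark the new fillers.

*Identify.* Consider all pairs of marked maps $x,x':Dj\to Z$ with $xj=x'j$ and $px=px'$. Let $b$ be the coproduct of one $\Gamma j$ for each pair. By Lemma 5.1(5), the pairs define two $b$-cells with a common boundary $u$. Replace $a$ by the coequaliser of their test squares $a[b,u]\rightrightarrows a$. On codomains this is the joint coequaliser of the pairs $x,x'$, so $p$ descends.

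*Close.* Close the image of the marking under (R2) and (R3).

At a limit stage, take the colimit and close the union of the images of the markings. By Lemma 5.2, the marking generates at every stage.

At stage $\kappa$ the union of the images is already closed. For (R2) this is clear. For (R3), the equality between $xk$ and a marked map holds at some earlier stage, by presentability. Each square $j\to p_\kappa$ comes from an earlier stage, so it has a marked filler. Two marked fillers of the same square come from marked maps with equal boundaries at some earlier stage, so they have been identified. Thus $S_\kappa$ makes $p_\kappa$ a right map.

Let $(u,v):f\to g$ be a square to a right map. By induction there is a unique $d_\alpha$ with $d_\alpha a_\alpha=u$ and $gd_\alpha=vp_\alpha$ that sends marked maps to chosen maps. Indeed, (R1) determines it on the attached cells and shows that it respects the identifications. The closure steps impose no further condition, by (R2) and (R3). So $p_\kappa$ is free on $f$, and we set $\Lambda f=a_\kappa$. ∎

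Taking $\mathbb A=\mathbb S\mathrm q(\mathcal C)$ shows that Fact 2.2 applies. Hence $\mathbb L$ is strictly comonadic over $\mathcal C^{\mathbf 2}$. Each square $(1,f):1_A\to f$ is a morphism of left maps, so $\mathbb L$ is saturated.

**Existence of the extension.** Let $\mathbb A$ be saturated. By (F3) and (G), the squares
$$(h,E(h,k)):\Lambda f\to\Lambda f',\qquad(1,\Delta_f):\Lambda f\to\Lambda Lf$$
are morphisms. For a left map $f$, the split equaliser (F2) therefore lifts to $\mathbb A$. So $f$ has a unique $\mathbb A$-structure $\bar\Gamma f$ such that
$$(1,\sigma_f):\bar\Gamma f\to\Lambda f\quad\text{is a morphism.}\tag{5.2}$$
Since this is an equaliser, a square into $\bar\Gamma f$ is a morphism if its composite with $(1,\sigma_f)$ is one. We check that $\bar\Gamma$ is a double functor extending $\Gamma$.

- *Morphisms.* A morphism $(h,k):f\to f'$ of left maps satisfies $\sigma_{f'}k=E(h,k)\sigma_f$. So it is a morphism $\bar\Gamma f\to\bar\Gamma f'$.
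- *Identities.* Every square out of an identity $\mathbb A$-map is a morphism, so identities satisfy (5.2).
- *Generators.* The map $\sigma_j$ is chosen, so it is a cell of $\Lambda j$. By Lemma 5.1(3), $\Gamma j$ satisfies (5.2).
- *Composites.* Consider a canonical filler $\bar u\sigma_f$ of a left map $f$ against a free right map $Rh$. The map $\bar u$ preserves chosen maps, so it is a $\Lambda f$-cell of $\Lambda h$. By Lemma 5.1(2), the filler is a $\bar\Gamma f$-cell of $\Lambda h$.

  Now let $h=f'\cdot f$. Then $\sigma_h$ is a canonical filler of $f'$, and $\sigma_hf'$ is a canonical filler of $f$. By Lemma 5.1(4), $\sigma_h$ is a $(\bar\Gamma f'\cdot\bar\Gamma f)$-cell of $\Lambda h$. By Lemma 5.1(3), $\bar\Gamma f'\cdot\bar\Gamma f$ satisfies (5.2), so it equals $\bar\Gamma h$.

**Uniqueness.** Any extension $\Gamma'$ preserves identities, composites and colimits, and so preserves cells. By (F3), the chosen maps of $Rf$ are cells of $\Gamma'(Lf)$. Then (G) gives $\Gamma'(Lf)=\Lambda f$. Consequently $\Gamma'f$ satisfies (5.2), and $\Gamma'=\bar\Gamma$.

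Taking $\mathbb A=\mathbb L$ and $\Gamma'=1$ shows that every cofree coalgebra is built as in Proposition 5.3. With (F2), this proves the last assertion of Theorem B(1). ∎

### Proof of Theorem B(2)

We first show that every cell complex has an $\mathbb A$-structure generated by its characteristic maps. Extend $\Gamma$ to presheaves by colimits, so that $\Gamma S$ is an $\mathbb A$-structure on $\partial S\to DS$.

Suppose $a:A\to X$ is generated by the characteristic maps of $(X,S)$, and attach $T\supseteq S$ along $u$. By Lemma 5.1(5), $\chi$ is a $\Gamma S$-cell of $a$. Its test square is the left leg of
$$a\longleftarrow a[\Gamma S,u|_{\partial S}]\longrightarrow a[\Gamma T,u].$$
The pushout has codomain $X[T]$. By Lemma 5.2 it is generated by the $\chi_t$. At limit stages take colimits.

For a left map $f$, Theorem 3.7 now gives an $\mathbb A$-structure $\bar\Gamma f$ generated by $C(f)$. By (G), morphisms of left maps become morphisms in $\mathbb A$.

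The $\mathbb A$-maps $1_X$, $\Gamma j$ and $\bar\Gamma f'\cdot\bar\Gamma f$ are generated by subsets of $C(1_X)$, $C(j)$ and $C(f'\cdot f)$ respectively, by Lemma 5.2 and (2.1). By (G), they equal $\bar\Gamma1_X$, $\bar\Gamma j$ and $\bar\Gamma(f'\cdot f)$. So $\bar\Gamma$ is an extension of $\Gamma$. Any other extension preserves cells, and so equals $\bar\Gamma$ by (G). ∎

## 6. Left maps without cells

The left maps that are invertible or have a cell include the generators and identities. They are closed under colimits and composition. So a non-invertible left map with no cells cannot be built from the generators by these operations, and it is not a cell complex. Here are two such maps.

**Example 6.1 (monomorphisms do not suffice).** Let $\mathcal C$ be the variety with one unary operation $c$ and the law $c(x)=c(y)$. Its objects are the pointed sets and the empty set. Let $J$ consist of the map $\emptyset\to F$, where $F=\{x,*\}$ is free on $x$. All relative cell complexes are injective. A right map is a homomorphism with a chosen set-theoretic section.

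The map $\emptyset\to\{*\}$ has a unique filler against every right map, so it is a left map. It has no cells, as one sees by lifting against $F\to\{*\}$ with the section $*\mapsto x$. Thus Theorem A fails if "regular" is deleted from (H1), even for one generator.

**Example 6.2 (equalisers are needed on $\mathbf{Set}$).** Let $J$ have the two objects $\emptyset\to\{y,z\}$ and $\emptyset\to\{y_0,y_1,z\}$. Its two non-identity morphisms fix $z$ and send $y$ to $y_0$ and $y_1$ respectively.

Condition (R2) says that the chosen lift of $z$ does not depend on $y$. So a right map $g:X\to Y$ consists of a section $s$ of $g$ and a function $\ell:Y\times Y\to X$ with $g\ell(y,z)=y$. The sections are preserved by morphisms and compose when right maps compose. They therefore make $\emptyset\to1$ a left map.

This left map has no cells. For $g:\{0,1\}\to1$ with $\ell=0$ and $s=1$, no constant map is chosen.

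Here every left map lifts against this $g$, so it is a regular monomorphism. For categories of generators, (H1) therefore cannot be replaced by the same condition on left maps.

## 7. The lifting adjunction is not idempotent

We prove Theorem C, using the size conventions of [Bo]. Idempotency means that the unit $\eta:\mathbb R\to\mathrm{RLP}(\mathrm{LLP}(\mathbb R))$ is invertible whenever $\mathbb R\cong\mathrm{RLP}(\mathbb J)$. On $\mathbf{Set}$ this holds for small $\mathbb J$ [Bo, Lemma 8 and Proposition 18], so our $\mathbb J$ must be large. Greek indices range over small ordinals, and "eventually" means for all sufficiently large ones.

Define a concrete double category $\mathbb R$ over $\mathbf{Set}$. An $\mathbb R$-map is a function $g:X\to Y$ with operations $t_\alpha:X\times Y\to X$ satisfying
$$g\,t_\alpha(x,y)=y,\qquad t_\alpha(t_\beta(x,y),z)=t_{\max(\alpha,\beta)}(x,z).\tag{7.1}$$
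Morphisms are the squares commuting with all the operations. The composite $h\cdot g$ has operations
$$t_\alpha(x,z)=t^g_\alpha\bigl(x,t^h_\alpha(gx,z)\bigr).$$
Substitution shows that these satisfy (7.1), and that composition is associative and unital. Put $\mathbb K=\mathrm{LLP}(\mathbb R)$.

**Step 1: $\mathbb R$ has the form $\mathrm{RLP}(\mathbb J)$.** Define $\mathbb K$-maps
$$j_\alpha:\{x\}\to\{x,y\},\qquad k_\alpha:\{x,y\}\to\{x,y,z\}.$$
Their fillers of a square $(u,v)$ send $y$ to $t_\alpha(ux,vy)$ and $z$ to $t_\alpha(uy,vz)$, respectively. There are $\mathbb K$-morphisms
$$j_\alpha\to k_\alpha\quad(x\mapsto y,\ y\mapsto z),\qquad j_{\max(\alpha,\beta)}\to k_\alpha\cdot j_\beta\quad(x\mapsto x,\ y\mapsto z).$$
Let $\mathbb J$ be the sub-double category of $\mathbb K$ that they generate. Its inclusion transposes to a double functor $\mathbb R\to\mathrm{RLP}(\mathbb J)$.

A right map for $\mathbb J$ has operations $t_\alpha$, given by its fillers against the $j_\alpha$. The first family of squares shows that these determine its fillers against the $k_\alpha$, and hence all its fillers. The second family gives (7.1). A square preserves all the fillers exactly when it preserves the $t_\alpha$. So $\mathbb R\cong\mathrm{RLP}(\mathbb J)$.

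**Step 2: an extra left map.** In each $\mathbb R$-map the sequence $t_\alpha$ is eventually constant. There is only a small set of possible values, so one value occurs unboundedly often. Moreover, if $t_\alpha=t_\beta$ and $\alpha\le\gamma\le\beta$, then
$$t_\gamma(x,z)=t_\gamma(t_\alpha(x,z),z)=t_\gamma(t_\beta(x,z),z)=t_\beta(x,z).$$
The eventual value $t_\infty$ is compatible with morphisms and composites. It therefore defines a $\mathbb K$-map $j_\infty:\{x\}\to\{x,y\}$.

**Step 3: a limit of lifting structures.** For each $\theta$, let $g_\theta$ be the map $\{0,1\}\to1$ with
$$t_\alpha(x)=\begin{cases}x&\alpha<\theta,\\1&\alpha\ge\theta.\end{cases}$$
For a $\mathbb K$-map $f:A\to B$ and a function $u:A\to\{0,1\}$, let $d_\theta:B\to\{0,1\}$ be the canonical filler against $g_\theta$. We claim that $d_\theta$ is eventually constant.

Let $\theta_1<\theta_2$. Make $\{0,1,2\}\to1$ an $\mathbb R$-map by setting
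$$t_\alpha(x)=\max\bigl(x,\#\{i:\theta_i\le\alpha\}\bigr).$$
For $i=1,2$, the indicator function $q_i$ of $\{x\ge i\}$ is a morphism from this $\mathbb R$-map to $g_{\theta_i}$. Let $e:B\to\{0,1,2\}$ be the canonical filler extending $2u$. Naturality gives $d_{\theta_i}=q_ie$, so $d_{\theta_1}\ge d_{\theta_2}$.

Each value $d_\theta(b)$ therefore changes at most once. Since $B$ is small, the claim follows.

Use the eventual value of $d_\theta$ as the filler for $(f,u)$. Each instance of the horizontal and vertical compatibility axioms involves at most three fillers and holds for every $\theta$. It therefore holds for their eventual values. We obtain a vertical arrow $g_*$ of $\mathrm{RLP}(\mathbb K)$ lying over $\{0,1\}\to1$.

**Step 4: $g_*$ is not in the image of $\eta$.** Take the lifting problem $x\mapsto0$. The filler of $g_*$ against every $j_\alpha$ sends $y$ to $0$. Its filler against $j_\infty$ sends $y$ to $1$. For an arrow in the image of $\eta$, however, the fillers against $j_\alpha$ eventually equal those against $j_\infty$. So $\eta$ is not invertible.

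The same proof works for finite sets, with natural numbers in place of small ordinals. In that case $\mathbb J$ is countable. ∎
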